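\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mesh}{\mathcal T}
\newcommand{\Ind}{\mathcal I}
\newcommand{\Fac}{\mathcal F}
\newcommand{\IR}{\mathbb R}
\newcommand{\nn}{\boldsymbol n}
\newcommand{\tp}{\mathsf T}
\newcommand{\avg}[1]{\{\!\{#1\}\!\}}

\begin{document}

\title[A V-cycle for arbitrary coefficient jumps]{A multigrid V-cycle for arbitrary coefficient jumps: application to HHO and Lagrange methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{65F10, 65N30, 65N55}

\begin{abstract}
We prove that a geometric multigrid V-cycle with one pre- and one post-smoothing step converges uniformly for diffusion problems whose coefficient jumps arbitrarily between subdomains resolved by the coarsest mesh. The bound on the contraction number is independent of the mesh size, the number of levels, the number of subdomains, and the values of the coefficient. Neither quasi-monotonicity nor elliptic regularity is assumed. The result holds in every dimension $d\ge2$ for hybrid high-order (HHO) methods on polytopal meshes, and for Lagrange elements, including linear elasticity. The injection operator averages nodal values, using the square root of the coefficient as weight. A checkerboard example shows that no other power is robust, and that the homogeneous V-cycle can diverge for any number of smoothing steps.
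\\[1ex] \noindent\textsc{Keywords.} Geometric multigrid, discontinuous coefficients, cross points, hybrid high-order methods.
\end{abstract}

\maketitle

\section{Introduction}

This work concerns fast solvers for second-order elliptic equations in heterogeneous media. We construct a geometric multigrid V-cycle whose convergence does not deteriorate with the jumps of the coefficient, however these are arranged.

Hybrid discretizations, such as the hybridizable discontinuous Galerkin (HDG) \cite{CGL} and hybrid high-order (HHO) \cite{DEL,DD} methods, are often used for such media. Static condensation reduces them to a system posed on the mesh skeleton. Multigrid methods for this system either pass to piecewise linear functions on the coarse levels \cite{CDGT}, or are \emph{homogeneous}, meaning that they assemble the same hybrid scheme on every level \cite{LRK,DHM}. Di Pietro, Dong, Kanschat, Matalon, and Rupp \cite{DDKMR} analyze homogeneous multigrid for HHO on simplices. They obtain uniform convergence of the V-cycle under full elliptic regularity and with sufficiently many smoothing steps, and a uniform variable V-cycle preconditioner under $H^{1+\alpha}$ regularity with $\alpha>\frac12$. Badia and Manyer \cite{BM} treat agglomerated polytopal meshes under full regularity. Both analyses concern the Poisson equation. For discontinuous coefficients, good convergence with weighted averages in the injection operator is reported in \cite{DHM}. These theories cannot explain it, since the regularity exponent may tend to zero as the contrast grows.

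The question has a longer history for conforming elements. Dryja, Sarkis, and Widlund \cite{DSW} proved uniform multilevel bounds for \emph{quasi-monotone} coefficients, a condition that excludes the checkerboard, and polylogarithmic bounds with nonstandard coarse spaces in general. Oswald \cite{Osw} showed that the standard BPX preconditioner is not robust for arbitrary jumps. Xu and Zhu \cite{XZ} proved that the standard V-cycle is a robust preconditioner up to powers of $|\log h|$, once a number of small eigenvalues are discarded. Results of the same type hold for Crouzeix--Raviart and discontinuous Galerkin methods \cite{Zhu,AHZZ}. Uniform bounds can be obtained by giving up the V-cycle in favor of polynomially accelerated W-type cycles \cite{AV}. To our knowledge, the literature contains no uniform bound for a V-cycle with local smoothers and arbitrary jumps.

The main difficulty arises where two subdomains with a large coefficient $K$ touch along a set of codimension two, in a background with coefficient $1$. A function of low energy may take different values on the two subdomains, and it closes this gap slowly, over many dyadic scales. Closing a fraction $\varepsilon$ of the gap per scale costs an energy of order $K\varepsilon+\varepsilon^{-1}$, which is smallest for $\varepsilon=K^{-1/2}$. Continuous coarse functions close the gap at once, which is too expensive. Hybrid coarse functions leave it open, but their energy ignores all finer scales.

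We therefore use coarse functions that may be discontinuous between subdomains, and an injection operator that performs a single step of nodal averaging, weighted by the square root of the coefficient $\kappa$. We prove that the resulting V-cycle with Galerkin coarse matrices is a uniform contraction (Theorem~\ref{TH:main}). The key point is that the averaging is a reversible Markov chain whose increments are summable in the energy scaling, uniformly in $\kappa$. Coefficient-dependent interpolation goes back to \cite{ABDP}. Averages with weights $\kappa^\theta$ come from Neumann--Neumann and related methods \cite{DW,Sar}, where every $\theta\ge\frac12$ is admissible. For the present V-cycle, only $\theta=\frac12$ is robust (Theorem~\ref{TH:theta}). We also show that the homogeneous V-cycles of \cite{DDKMR}, fixed or variable, are not robust even with weighted averages (Theorem~\ref{TH:hom}). Divergent V-cycles for cell-centered schemes were recently exhibited in \cite{Wong}.

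The theory needs no elliptic regularity, includes the lowest-order HHO method, and allows polytopal meshes. It requires the coarsest mesh to resolve the subdomains and the meshes to be quasi-uniform. The constants may depend on the polynomial degree.

Section~\ref{SEC:problem} states the problem. Section~\ref{SEC:disc} describes the discretizations, the injection operators, and our assumptions. Section~\ref{SEC:results} presents the algorithm and the results, and Section~\ref{SEC:analysis} contains the convergence analysis. The assumptions are verified in Section~\ref{SEC:verify}, and the two negative results are proved in Section~\ref{SEC:example}.

\section{Problem formulation and notation}\label{SEC:problem}

Let $\Omega\subset\IR^d$, $d\ge2$, be a bounded Lipschitz polytope, partitioned into subdomains $\Omega_i$. We seek $u\in H^1_0(\Omega)$ with
\begin{equation}\label{EQ:pb}
 -\nabla\cdot(\kappa\nabla u)=f\quad\text{in }\Omega,\qquad \kappa|_{\Omega_i}=\kappa_i,
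\end{equation}
where the $\kappa_i>0$ are arbitrary constants. We set $s_i:=\sqrt{\kappa_i}$ and $\Gamma:=\bigcup_i\partial\Omega_i$, so that $\partial\Omega\subset\Gamma$. The $L^2$-norm and scalar product on a set $Y$ are $\|\cdot\|_Y$ and $(\cdot,\cdot)_Y$.

Let $\mesh_0,\dots,\mesh_L$ be nested, conforming, shape-regular simplicial meshes of $\Omega$, the elements of $\mesh_\ell$ having diameters comparable to $h_\ell:=2^{-\ell}h_0$. We write $h:=h_{L+1}:=h_L$. Each $\overline{\Omega}_i$ is the union of a bounded number of simplices of $\mesh_0$, and the rescaled domains $h_0^{-1}\Omega_i$ are uniformly Lipschitz. For example, every simplex of $\mesh_0$ may be a subdomain.

The symbols $\lesssim$ and $\simeq$ hide constants that depend only on $d$, the polynomial degree, the geometric bounds just mentioned, and the constants in the assumptions below. They never depend on $L$, $h_0$, the $\kappa_i$, or the number of subdomains.

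For $0\le\ell\le L$, let $X^i_\ell$ be the space of continuous functions on $\overline\Omega_i$ that are piecewise affine on $\mesh_\ell$, without boundary conditions. We define
\begin{equation}\label{EQ:norms}
 X_\ell:=\prod_iX_\ell^i,\qquad |v_i|_{\ell,i}:=h_\ell^{-1}\|v_i\|_{\Omega_i},\qquad \|v\|_\ell^2:=\sum_i\kappa_i|v_i|_{\ell,i}^2 .
\end{equation}
We use the following classical estimate \cite{BY}: the $L^2(\Omega_i)$-projections $Q_\ell^i$ onto $X_\ell^i$ satisfy
\begin{equation}\label{EQ:BY}
 \sum_{\ell=1}^L|(Q^i_\ell-Q^i_{\ell-1})w|_{\ell,i}^2\lesssim\|\nabla w\|_{\Omega_i}^2\qquad\forall w\in H^1(\Omega_i).
\end{equation}

\section{Discretizations and injection operators}\label{SEC:disc}

\subsection{Hybrid and Lagrange methods}
The discrete problem is posed in a space $M$, with a symmetric positive definite bilinear form
\begin{equation}\label{EQ:a}
 a(\mu,\eta)=\sum_i\kappa_i\,a^i(\mu_i,\eta_i),\qquad \|\mu\|_a:=a(\mu,\mu)^{1/2}.
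\end{equation}
Here, $\mu_i\in M^i$ is the restriction of $\mu$ to $\overline\Omega_i$. We consider two classes of methods, each with a norm $|\cdot|_{L+1,i}$ on $M^i$ and a map $\gamma\colon X_L^i\to M^i$.

\begin{itemize}
\item \textbf{Hybrid methods.} We take a regular polytopal mesh in the sense of \cite[Ch.~1]{DD}, whose cells $T$ have diameter $\simeq h$ and are each contained in one subdomain. It need not be nested with the $\mesh_\ell$. Its planar faces are called \emph{facets}. Regularity implies that cells have measure $\simeq h^d$, that each has a bounded number of facets, of measure $\simeq h^{d-1}$, and that
\begin{equation}\label{EQ:poincare}
 \min_{c\in\IR}h^{-1}\|w-c\|_{\partial T}^2\lesssim\|\nabla w\|_T^2\qquad\forall w\in H^1(T).
\end{equation}
The space $M$ consists of the facet-wise polynomials of degree at most $p\ge0$ that vanish on $\partial\Omega$, and $M^i$ of all such polynomials on the facets in $\overline\Omega_i$, without boundary conditions. With the condensed local forms $a_T$ for unit coefficient, we set
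\[
 a^i:=\sum_{T\subset\Omega_i}a_T,\qquad |\eta|_{L+1,i}^2:=h^{-1}\sum_{T\subset\Omega_i}\|\eta\|_{\partial T}^2 .
\]
This norm also applies to traces of bulk functions. The map $\gamma$ is the facet-wise $L^2$-projection of the trace.

\item \textbf{Lagrange methods.} The spaces $M\subset H_0^1(\Omega)$ and $M^i\subset H^1(\Omega_i)$ are the Lagrange spaces of degree $p\ge1$ on $\mesh_L$. We set $a^i(\mu,\eta):=(\nabla\mu,\nabla\eta)_{\Omega_i}$ and $|\eta|_{L+1,i}:=h^{-1}\|\eta\|_{\Omega_i}$, and $\gamma$ is the inclusion. We also admit compressible linear elasticity. Then all functions are $\IR^d$-valued, the operators below act componentwise, and $a^i(\mu,\eta):=(\mathcal C_i\nabla_{\!s}\mu,\nabla_{\!s}\eta)_{\Omega_i}$, where $\nabla_{\!s}$ is the symmetric gradient and the constant elasticity tensors $\mathcal C_i$ have eigenvalues $\simeq1$.
\end{itemize}

We regard the discrete problem as level $L+1$. Thus, $X_{L+1}:=M$, $X_{L+1}^i:=M^i$, $\gamma$ is the identity on $M^i$, and $\|\cdot\|_{L+1}$ is defined by the last formula in \eqref{EQ:norms}.

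\subsection{Injection operators}
A \emph{junction} is a closed subsimplex $\sigma\subset\Gamma$ of $\mesh_0$. Junctions of dimension $d-1$ and $d-2$ are called \emph{faces} and \emph{ridges}. For a face $F$ between $\Omega_i$ and $\Omega_j$, taken in a fixed order, and values $m_i,m_j$, we set
\begin{equation}\label{EQ:avg}
 \avg{m}_F:=\frac{s_im_i+s_jm_j}{s_i+s_j},\qquad [m]_F:=m_i-m_j,\qquad c_F:=\frac{s_is_j}{s_i+s_j}.
\end{equation}
For a face $F\subset\partial\Omega\cap\partial\Omega_i$, we use the exterior value $m_j:=0$ and set $\avg m_F:=0$, $[m]_F:=m_i$, and $c_F:=s_i$. For each subdomain $\Omega_i$ adjacent to $F$, with $m_j$ the value on the other side, we then have
\begin{equation}\label{EQ:flux}
 s_i\bigl(m_i-\avg m_F\bigr)=c_F(m_i-m_j),\qquad c_F\le s_i .
\end{equation}

For a junction $\sigma$, let $\Ind_\sigma:=\{i:\sigma\subset\overline\Omega_i\}$, and let $\Fac_\sigma$ be the set of faces containing $\sigma$. Both sets have bounded size. For $i\in\Ind_\sigma$, let $N_i\ge1$ be the number of $F\in\Fac_\sigma$ with $F\subset\partial\Omega_i$, and let $\nu_i:=N_is_i$. For $m\in\IR^{\Ind_\sigma}$, we define
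\begin{equation}\label{EQ:W}
 (W_\sigma m)_i:=\frac1{N_i}\sum_{\substack{F\in\Fac_\sigma\\F\subset\partial\Omega_i}}\avg m_F,\qquad
 (E_\sigma m)_i:=\begin{cases}\dfrac{\sum_j\nu_jm_j}{\sum_j\nu_j}&\text{if }\sigma\not\subset\partial\Omega,\\[2ex]0&\text{if }\sigma\subset\partial\Omega.\end{cases}
\end{equation}
Hybrid methods use only $W_\sigma$. For Lagrange methods, all gaps must be closed on the finest level, and on ridges this is done gradually. For $1\le\ell\le L+1$, we set
\begin{equation}\label{EQ:Wl}
\begin{gathered}
 W_{\sigma,\ell}:=(1-\delta_{\sigma,\ell})W_\sigma+\delta_{\sigma,\ell}E_\sigma,\\
 \delta_{\sigma,\ell}:=\begin{cases}(L+2-\ell)^{-1}&\text{for Lagrange methods, if $\sigma$ is a ridge},\\0&\text{otherwise}.\end{cases}
\end{gathered}
\end{equation}

For $v\in X_\ell$ with $\ell\le L$, let $v^\sigma\colon\sigma\to\IR^{\Ind_\sigma}$ collect the traces of the $v_i$ on $\sigma$. For $1\le\ell\le L$, the injection $I_\ell\colon X_{\ell-1}\to X_\ell$ is defined through the values at the vertices $z$ of $\mesh_\ell$. At $z\notin\Gamma$, $I_\ell v$ has the value of $v$. At $z\in\Gamma$, we set
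\begin{equation}\label{EQ:I}
 (I_\ell v)^\sigma(z):=W_{\sigma,\ell}\,v^\sigma(z),
\end{equation}
where $\sigma$ is the junction containing $z$ in its relative interior.

The last injection is $I_{L+1}\colon X_L\to M$. For hybrid methods, $I_{L+1}v$ is the facet-wise $L^2$-projection of $\avg v$ on facets in $\Gamma$, and of $v$ on the other facets. For Lagrange methods, it is given by \eqref{EQ:I} on $\mesh_L$ with $E_\sigma$ in place of $W_{\sigma,\ell}$, which yields a function in $H_0^1(\Omega)$. We write
\[
 P_\ell:=I_{L+1}I_L\cdots I_{\ell+1}\colon X_\ell\to M,
\]
and $P_{L+1}$ is the identity.

\subsection{Assumptions on the discretization}
The following two conditions concern one subdomain at a time and do not involve $\kappa$.
\begin{itemize}
\item For $1\le\ell,n\le L+1$, $x\in X_\ell^i$, and $y\in X_n^i$,
\begin{equation}\label{D1}\tag{D1}
 |a^i(\gamma x,\gamma y)|\lesssim2^{-|\ell-n|/2}\,|x|_{\ell,i}\,|y|_{n,i}.
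\end{equation}
\item For every $\mu\in M$, there are $u\in X_L$ and affine functions $\zeta_i$ such that, for all $i$,
\begin{equation}\label{D2}\tag{D2}
 \|\nabla(u_i-\zeta_i)\|_{\Omega_i}^2+|\mu_i-u_i|_{L+1,i}^2\lesssim a^i(\mu_i,\mu_i).
\end{equation}
For Lagrange methods, we also require $u\in H_0^1(\Omega)$.
\end{itemize}

\section{Multigrid algorithm and convergence results}\label{SEC:results}

\subsection{Multigrid algorithm}
We identify functions with their coefficient vectors, using nodal bases in the bulk and $L^2$-orthogonal bases on facets. Let $A=A_{L+1}$ be the matrix of $a$, and let $A_{\ell-1}:=I_\ell^\tp A_\ell I_\ell$. These matrices may be singular. Let $B_0$ be the pseudoinverse of $A_0$. For $1\le\ell\le L+1$ and invertible smoothers $R_\ell$, we define $B_\ell g$ as follows.
\begin{enumerate}
\item Pre-smoothing: $x=R_\ell g$.
\item Coarse correction: $y=x+I_\ell B_{\ell-1}I_\ell^\tp(g-A_\ell x)$.
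\item Post-smoothing: $B_\ell g=y+R_\ell^\tp(g-A_\ell y)$.
\end{enumerate}
We set $B:=B_{L+1}$.

\subsection{Main convergence results}
As in the theory of subspace corrections \cite{Xu}, convergence rests on three properties. We prove the first two in Section~\ref{SEC:analysis}.
\begin{itemize}
\item Stable decomposition: every $\mu\in M$ can be written as $\mu=\sum_{\ell=0}^{L+1}P_\ell v_\ell$ with $v_\ell\in X_\ell$ and
\begin{equation}\label{A1}\tag{A1}
 \sum_{\ell=1}^{L+1}\|v_\ell\|_\ell^2\lesssim\|\mu\|_a^2 .
\end{equation}
\item Strengthened Cauchy--Schwarz inequality: for all $v_\ell,v_\ell'\in X_\ell$,
\begin{equation}\label{A2}\tag{A2}
 \sum_{\ell,n=1}^{L+1}|a(P_\ell v_\ell,P_nv_n')|\lesssim\Bigl(\sum_{\ell=1}^{L+1}\|v_\ell\|_\ell^2\Bigr)^{1/2}\Bigl(\sum_{\ell=1}^{L+1}\|v'_\ell\|_\ell^2\Bigr)^{1/2}.
\end{equation}
\item Smoothing hypothesis: for $1\le\ell\le L+1$ and $x,y\in X_\ell$,
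\begin{equation}\label{A3}\tag{A3}
 \|x\|_\ell^2\lesssim2x^\tp R_\ell^{-1}x-x^\tp A_\ell x,\qquad |y^\tp R_\ell^{-1}x|\lesssim\|x\|_\ell\|y\|_\ell .
\end{equation}
\end{itemize}

\begin{theorem}\label{TH:main}
Let \eqref{D1}, \eqref{D2}, and \eqref{A3} hold. Then there is $q<1$, independent of $L$, $h_0$, the number of subdomains, and the values $\kappa_i>0$, such that
\[
 0\le a(\mu-BA\mu,\mu)\le q\,a(\mu,\mu)\qquad\forall\mu\in M.
\]
Conditions \eqref{D1} and \eqref{D2} hold for the HHO method of any degree $p\ge0$, and for the Lagrange methods of any degree $p\ge1$ for diffusion and elasticity.
\end{theorem}

\begin{remark}[Cost and smoothers]\label{REM:cost}
Formula \eqref{EQ:I} combines only values located at the same point. Hence, the iterated injections of a nodal basis function remain supported in the star of its vertex, up to one layer of cells at the last step. Every $A_\ell$ therefore has a bounded number of entries per row. Forming these matrices and performing one cycle take $O(\dim M)$ operations, apart from the solve in $X_0$, which has $O(1)$ unknowns per subdomain.

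Let $D_\ell$ be the diagonal matrix of the values $\|\varphi\|_\ell^2$ of the basis functions, so that $x^\tp D_\ell x\simeq\|x\|_\ell^2$. Take for $R_\ell^{-1}$ the lower triangular part of $A_\ell$, with the diagonal entries replaced by $\max\{(A_\ell)_{kk},(D_\ell)_{kk}\}$. This is the pointwise Gauss--Seidel method with a safeguard against small pivots. The matrix $R_\ell^{-1}+R_\ell^{-\tp}-A_\ell$ is diagonal and at least $D_\ell$. Moreover, \eqref{A2} gives $|(A_\ell)_{kk'}|^2\lesssim(D_\ell)_{kk}(D_\ell)_{k'k'}$. Together with sparsity, this proves \eqref{A3}. The Jacobi-type smoother $R_\ell=\omega D_\ell^{-1}$ also satisfies \eqref{A3} for a sufficiently small $\omega\simeq1$.
\end{remark}

The next two results show that the square root and the Galerkin matrices are both needed. They concern the planar checkerboard of Section~\ref{SEC:example}, where $\kappa$ takes the values $1$ and $K\ge1$, discretized by the HHO method of any fixed degree.

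\begin{theorem}\label{TH:theta}
Let $\theta\ge0$, and use the weights $\kappa_i^\theta$ in place of $s_i$ in the average $\avg\cdot_F$. Let the smoothers satisfy the first inequality in \eqref{A3}. Then, for $L\ge K^\theta+2$,
\[
 1-\|1-BA\|_a\lesssim K^{-\min\{|\theta-1/2|,\,1/2\}} .
\]
In particular, the convergence is not uniform if $\theta\ne\frac12$.
\end{theorem}

\begin{theorem}\label{TH:hom}
Let $\widehat B_L$ be the symmetric homogeneous V-cycle, with the HHO matrices $\widehat A_\ell$ assembled on each $\mesh_\ell$, and with $n_\ell$ Gauss--Seidel steps on level $\ell$. Let the injection be one of the three operators of \cite[Sec.~7]{DDKMR}, with averages weighted by $\kappa^\theta$ for some $\theta\ge\frac12$. Then
\[
 \liminf_{K\to\infty}\lambda_{\max}(\widehat B_L\widehat A_L)\gtrsim L,
\]
with a constant independent of $n_1,\dots,n_L$. In particular, there is an $L$ such that, for any numbers of smoothing steps, the iteration diverges once $K$ is large enough.
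\end{theorem}

Both effects are asymptotic. For $\theta>\frac12$, Theorem~\ref{TH:theta} requires many levels, and the growth in Theorem~\ref{TH:hom} is only logarithmic in $h$. They do not contradict good performance in experiments of moderate size.

\section{Convergence analysis}\label{SEC:analysis}

\subsection{Averaging at a junction}
For a junction $\sigma$ and $m\in\IR^{\Ind_\sigma}$, we set
\[
 |m|_\kappa^2:=\sum_{i\in\Ind_\sigma}\kappa_im_i^2,\qquad C_\sigma m:=\bigl(c_F[m]_F\bigr)_{F\in\Fac_\sigma},
\]
and measure $C_\sigma m$ in the Euclidean norm. The weighted jumps $C_\sigma W_\sigma^nm$ have no geometric decay rate that is uniform in $\kappa$. They are, however, uniformly summable.

\begin{lemma}\label{LEM:junction}
Omitting the index $\sigma$, we have $E^2=EW=WE=E$, $CE=0$, and
\begin{gather}
 |(1-W)m|_\kappa\lesssim|Cm|\lesssim|m|_\kappa,\label{EQ:J1}\\
 |Em|_\kappa+|W^nm|_\kappa\lesssim|m|_\kappa\qquad\forall n\ge0,\label{EQ:J2}\\
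 |CW^nm|\le g_\sigma(n)\,|m|_\kappa\qquad\forall n\ge0,\label{EQ:J3}
\end{gather}
where $g_\sigma$ does not depend on $m$ and $\sum_{n\ge0}g_\sigma(n)\lesssim1$. If $\sigma$ is a face, then $W=E$.
\end{lemma}

\begin{proof}
Let $\Lambda:=\operatorname{diag}(\nu_i)(1-W)$. By \eqref{EQ:flux},
\begin{equation}\label{EQ:Lambda}
 (\Lambda m)_i=\sum_{F\in\Fac_\sigma,\ F\subset\partial\Omega_i}c_F(m_i-m_j),
\end{equation}
where $m_j$ is the value across $F$. Since $\nu_i\simeq s_i$, this identity and $c_F\le s_i$ give \eqref{EQ:J1}. The matrix $\Lambda$ is symmetric, and it annihilates constants if $\sigma\not\subset\partial\Omega$. The algebraic identities for $E$ follow, and $s_i|(Em)_i|\le\sum_j\nu_j|m_j|$ gives the bound on $Em$. For a face, $N_i=1$, so that $W=E$.

On interior faces, the Cauchy--Schwarz inequality gives $c_F[m]_F^2\le s_im_i^2+s_jm_j^2$. Hence,
\[
 0\le m^\tp\Lambda m=\sum_{F\in\Fac_\sigma}c_F[m]_F^2\le\sum_i\nu_im_i^2 .
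\]
Thus, $W$ is self-adjoint for the weights $\nu_i$, and its spectrum lies in $[0,1]$. Self-adjointness means that, for every polynomial $\Phi$,
\begin{equation}\label{EQ:transpose}
 \nu_i\bigl(\Phi(W)m\bigr)_i=\sum_j\Phi(W)_{ji}\,\nu_jm_j .
\end{equation}
The entries of $W$ are nonnegative and its row sums are at most one, so all entries of $W^n$ lie in $[0,1]$. Because the weights are the square roots of the $\kappa_i$, we have $|m|_\kappa\simeq\sum_j\nu_j|m_j|$. Therefore, \eqref{EQ:transpose} with $\Phi(t)=t^n$ proves \eqref{EQ:J2}.

Next, we claim that
\begin{equation}\label{EQ:current}
 c_F|[m]_F|\le\sum_i|(\Lambda m)_i|\qquad\forall F\in\Fac_\sigma .
\end{equation}
Suppose that $[m]_F\ne0$. After replacing $m$ by $-m$ if necessary, the larger of the two values at $F$ is some $t>0$. Sum \eqref{EQ:Lambda} over the $i\in\Ind_\sigma$ with $m_i\ge t$. The faces between two such subdomains cancel. All remaining terms are positive, and $c_F|[m]_F|$ is one of them. This proves the claim.

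Applying \eqref{EQ:current} to $W^nm$, and \eqref{EQ:transpose} with $\Phi(t)=t^n-t^{n+1}$, we obtain \eqref{EQ:J3} with
\[
 g_\sigma(n)\simeq\sum_{i,j}\bigl|(W^n)_{ji}-(W^{n+1})_{ji}\bigr| .
\]
Let $J:=\#\Ind_\sigma$ and fix $i,j$. For $n\ge1$, the difference $(W^n)_{ji}-(W^{n+1})_{ji}$ is a real linear combination of at most $J$ functions $\lambda^n$ with $0<\lambda<1$. By Rolle's theorem and induction on $J$, such a combination either vanishes identically or has at most $J-1$ real zeros. The sequence $((W^n)_{ji})_{n\ge1}$ thus consists of at most $J$ monotone pieces, and it lies in $[0,1]$. Including $n=0$, its total variation is at most $J+1$. Hence, $\sum_ng_\sigma(n)\lesssim1$.
\end{proof}

For $0\le\ell\le L$, we define the seminorms
\[
 \rho_{\sigma,\ell}(m):=\begin{cases}|C_\sigma m|+\delta_{\sigma,\ell+1}|(1-E_\sigma)m|_\kappa&\text{if $\sigma$ is a face or a ridge},\\|m|_\kappa&\text{if }\dim\sigma\le d-3 .\end{cases}
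\]
By \eqref{EQ:Wl} and Lemma~\ref{LEM:junction}, for $1\le\ell\le L$,
\begin{equation}\label{EQ:step}
 |(W_{\sigma,\ell}-1)m|_\kappa\lesssim|C_\sigma m|+\delta_{\sigma,\ell}|(1-E_\sigma)m|_\kappa\lesssim\rho_{\sigma,\ell-1}(m)\lesssim|m|_\kappa .
\end{equation}
We call a matrix indexed by the levels \emph{admissible} if its entries are nonnegative and its Euclidean operator norm is $\lesssim1$. Sums and products of a bounded number of admissible matrices are admissible.

\begin{lemma}\label{LEM:products}
Let $\sigma$ be a junction of dimension $k$. Let $U_{\ell,r}:=W_{\sigma,\ell}\cdots W_{\sigma,r+1}$, with $U_{\ell,\ell}:=1$. There is an admissible matrix $H_\sigma$ such that
\[
 (h_\ell/h_r)^{(d-2-k)/2}\rho_{\sigma,\ell}(U_{\ell,r}m)\le H_\sigma(\ell,r)\,|m|_\kappa\qquad\text{for }1\le r\le\ell\le L .
\]
\end{lemma}

\begin{proof}
If $k=d-1$, then $C_\sigma W_\sigma=0$, and a multiple of the identity will do. If $k\le d-3$, then \eqref{EQ:J2} allows us to take a multiple of $2^{-(\ell-r)/2}$. For a ridge and a hybrid method, we take $g_\sigma(\ell-r)$. These two lower triangular matrices are admissible by Young's convolution inequality.

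For a ridge and a Lagrange method, let $t_\ell:=L+1-\ell$, so that $\delta_{\sigma,\ell+1}=1/t_\ell$ and $1-\delta_{\sigma,\ell}=t_\ell/t_{\ell-1}$. The identities of Lemma~\ref{LEM:junction} give
\[
 U_{\ell,r}=E_\sigma+\frac{t_\ell}{t_r}W_\sigma^{\ell-r}(1-E_\sigma),
 \qquad\text{so}\qquad
 \rho_{\sigma,\ell}(U_{\ell,r}m)\lesssim\Bigl(g_\sigma(\ell-r)+\frac1{t_r}\Bigr)|m|_\kappa .
\]
The matrix with entries $1/t_r$ for $t_r\ge t_\ell$ is the transpose of the Ces\`aro matrix. Its norm is at most $2$ by Hardy's inequality.
\end{proof}

\subsection{Iterated injections and proof of \eqref{A2}}
Let $\sigma$ be a junction of dimension $k$, let $y$ be a continuous vector-valued function on $\sigma$ that is piecewise affine on $\mesh_\ell$, and let $\rho$ be any seminorm. Then
\begin{equation}\label{EQ:nodal}
 h_\ell^{-k}\int_\sigma\rho(y)^2\simeq\sum_{z\in\sigma\text{ vertex of }\mesh_\ell}\rho(y(z))^2,
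\end{equation}
where the integral is a point evaluation if $k=0$. The constants do not depend on $\rho$: one inequality follows from convexity, and the other from writing $y(z)$ as an integral against a dual basis function.

\begin{lemma}\label{LEM:increments}
For every subdomain $\Omega_i$, there is an admissible matrix $G_i$ with the following property. For $1\le j\le L+1$ and $v\in X_j$, we can write
\[
 (P_jv)_i=\sum_{\ell=j}^{L+1}\gamma x_\ell,\qquad x_\ell\in X_\ell^i,\qquad s_i|x_\ell|_{\ell,i}\le G_i(\ell,j)\,\|v\|_{j,\omega_i}.
\]
Here, $\|v\|_{j,\omega_i}^2$ is the sum of $\kappa_{i'}|v_{i'}|^2_{j,i'}$ over all $i'$ with $\overline\Omega_{i'}\cap\overline\Omega_i\ne\emptyset$.
\end{lemma}

\begin{proof}
The case $j=L+1$ is trivial. For $j\le L$, let $w_j:=v$ and $w_\ell:=I_\ell w_{\ell-1}$. We set
\[
 x_j:=v_i,\qquad x_\ell:=(w_\ell-w_{\ell-1})_i\quad(j<\ell\le L),\qquad x_{L+1}:=(I_{L+1}w_L)_i-\gamma(w_L)_i .
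\]
For a junction $\sigma\subset\partial\Omega_i$ of dimension $k$ and $j\le\ell\le L$, define
\[
 \phi_\sigma(\ell)^2:=h_\ell^{d-2-k}\int_\sigma\rho_{\sigma,\ell}(w_\ell^\sigma)^2 .
\]
We first show that
\begin{equation}\label{EQ:xbound}
 s_i|x_\ell|_{\ell,i}\lesssim\sum_{\sigma\subset\partial\Omega_i}\phi_\sigma(\ell-1)\qquad\text{for }j<\ell\le L+1 .
\end{equation}
For $\ell\le L$, we have $|x_\ell|_{\ell,i}^2\simeq h_\ell^{d-2}\sum_z|x_\ell(z)|^2$, and only vertices on $\partial\Omega_i$ contribute. Hence, \eqref{EQ:xbound} follows from \eqref{EQ:step} and \eqref{EQ:nodal}. For $\ell=L+1$ and a Lagrange method, the same argument applies, because $|(E_\sigma-1)m|_\kappa\lesssim\rho_{\sigma,L}(m)$. Indeed, $E_\sigma=W_\sigma$ on faces, $\delta_{\sigma,L+1}=1$ on ridges, and \eqref{EQ:J2} covers the other junctions. For a hybrid method, $x_{L+1}$ is supported on $\partial\Omega_i$, where $s_ix_{L+1}$ is the projection of $\pm c_F[w_L]_F$ by \eqref{EQ:flux}. This gives \eqref{EQ:xbound} again.

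It remains to find admissible matrices $G_\sigma$, independent of $j$ and $v$, such that
\begin{equation}\label{EQ:phibound}
 \phi_\sigma(\ell)\le G_\sigma(\ell,j)\,\|v\|_{j,\omega_i}.
\end{equation}
We use induction on $k$. On $\sigma$, define
\[
 b_j:=v^\sigma,\qquad b_\ell:=w_\ell^\sigma-W_{\sigma,\ell}w_{\ell-1}^\sigma\quad(\ell>j),\qquad \beta(\ell)^2:=h_\ell^{d-2-k}\int_\sigma|b_\ell|_\kappa^2 .
\]
Then $w_\ell^\sigma=\sum_{r=j}^\ell U_{\ell,r}b_r$ at every point of $\sigma$, and Lemma~\ref{LEM:products} yields
\begin{equation}\label{EQ:duhamel}
 \phi_\sigma(\ell)\le\sum_{r=j}^\ell H_\sigma(\ell,r)\,\beta(r).
\end{equation}
By \eqref{EQ:nodal}, $\beta(j)\lesssim\|v\|_{j,\omega_i}$. For $\ell>j$, the function $b_\ell$ vanishes at the vertices of $\mesh_\ell$ in the relative interior of $\sigma$. Any other vertex $z\in\sigma$ lies in the relative interior of a junction $\tau\subsetneq\sigma$, and $\Ind_\sigma\subset\Ind_\tau$. Therefore,
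\[
 |b_\ell(z)|_\kappa\le|(W_{\tau,\ell}-1)w^\tau_{\ell-1}(z)|_\kappa+|(W_{\sigma,\ell}-1)w^\sigma_{\ell-1}(z)|_\kappa\lesssim\rho_{\tau,\ell-1}\bigl(w_{\ell-1}^\tau(z)\bigr).
\]
If $\dim\tau\le d-3$, the last step is immediate from \eqref{EQ:step}. Otherwise, $\tau$ is a ridge and $\sigma\in\Fac_\tau$ is a face, and we also use $|C_\sigma w_{\ell-1}^\sigma(z)|\le|C_\tau w_{\ell-1}^\tau(z)|$. With \eqref{EQ:nodal}, we conclude that
\[
 \beta(\ell)\lesssim\sum_{\tau\subsetneq\sigma}\phi_\tau(\ell-1)\qquad\text{for }\ell>j,
\]
where the sum is empty if $k=0$. By \eqref{EQ:duhamel} and the induction hypothesis, \eqref{EQ:phibound} holds with a constant multiple of $H_\sigma(1+\sum_{\tau\subsetneq\sigma}\mathsf SG_\tau)$, where $\mathsf S$ is the shift by one level. The induction has at most $d$ steps, so all these matrices are admissible.
\end{proof}

\begin{lemma}\label{LEM:A2}
Assumption \eqref{D1} implies \eqref{A2}.
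\end{lemma}

\begin{proof}
The matrix $\Theta(\ell,n):=2^{-|\ell-n|/2}$ is admissible. By \eqref{EQ:a}, Lemma~\ref{LEM:increments}, and \eqref{D1},
\[
 |a(P_\ell v_\ell,P_nv_n')|\lesssim\sum_i(G_i^\tp\Theta G_i)(\ell,n)\,\|v_\ell\|_{\ell,\omega_i}\|v_n'\|_{n,\omega_i}.
\]
For each $i$, we sum over $\ell$ and $n$, using that $G_i^\tp\Theta G_i$ is admissible. We then sum over $i$ with the Cauchy--Schwarz inequality. Since each subdomain has a bounded number of neighbors, this gives \eqref{A2}.
\end{proof}

\subsection{Proof of \eqref{A1}}

\begin{lemma}\label{LEM:A1}
Assumption \eqref{D2} implies \eqref{A1}.
\end{lemma}

\begin{proof}
Take $u$ from \eqref{D2}, and let $u^\ell:=(Q_\ell^iu_i)_i\in X_\ell$, so that $u^L=u$. The differences $e_\ell:=u^\ell-u^{\ell-1}$ do not change if we subtract the $\zeta_i$ from $u$. Hence, \eqref{EQ:BY} gives
\begin{equation}\label{EQ:details}
 \sum_{\ell=1}^L\|e_\ell\|_\ell^2\lesssim\|\mu\|_a^2 .
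\end{equation}
We set
\[
 v_0:=u^0,\qquad v_\ell:=u^\ell-I_\ell u^{\ell-1}\quad(1\le\ell\le L),\qquad v_{L+1}:=\mu-I_{L+1}u .
\]
The sum $\sum_\ell P_\ell v_\ell$ telescopes to $\mu$.

Let $\mathcal J(w)^2:=\sum_F\|c_F[w]_F\|_F^2$, where the sum runs over all faces. We claim that
\begin{equation}\label{EQ:fine}
 h^{-1/2}\mathcal J(u)+\|v_{L+1}\|_{L+1}\lesssim\|\mu\|_a .
\end{equation}
For Lagrange methods, $\mathcal J(u)=0$ and $I_{L+1}u=u$, so this is \eqref{D2}. For hybrid methods, $\mu$ is single-valued and vanishes on $\partial\Omega$. Thus, $c_F|[u]_F|\le s_i|u_i-\mu|+s_j|u_j-\mu|$, without the second term on $\partial\Omega$, and \eqref{D2} bounds $\mathcal J(u)$. By \eqref{EQ:flux}, $s_i(v_{L+1})_i$ is the projection of $s_i(\mu_i-u_i)$, plus that of $\pm c_F[u]_F$ on $\partial\Omega_i$. This proves \eqref{EQ:fine}.

For $1\le\ell\le L$, we have $v_\ell=e_\ell-(I_\ell-1)u^{\ell-1}$. The first inequality in \eqref{EQ:step} and \eqref{EQ:nodal} give
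\begin{equation}\label{EQ:twoterms}
 \|(I_\ell-1)u^{\ell-1}\|_\ell^2\lesssim h_\ell^{-1}\mathcal J(u^{\ell-1})^2+\sum_{\text{ridges }\sigma}\delta_{\sigma,\ell}^2\int_\sigma|(1-E_\sigma)(u^{\ell-1})^\sigma|_\kappa^2 .
\end{equation}
In both terms, we insert $u^{\ell-1}=u-\sum_{n=\ell}^Le_n$. The discrete trace inequality gives $\mathcal J(e_n)\lesssim h_n^{1/2}\|e_n\|_n$, so that
\[
 h_\ell^{-1/2}\mathcal J(u^{\ell-1})\lesssim2^{-(L-\ell)/2}\|\mu\|_a+\sum_{n=\ell}^L2^{-(n-\ell)/2}\|e_n\|_n .
\]
By Young's inequality and \eqref{EQ:details}, the sum of the squares over $\ell$ is $\lesssim\|\mu\|_a^2$.

The second term in \eqref{EQ:twoterms} occurs only for Lagrange methods, where $(1-E_\sigma)u^\sigma=0$. Let $\epsilon_{\sigma,n}^2:=\int_\sigma|e_n^\sigma|_\kappa^2$. Since $\dim\sigma=d-2$, \eqref{EQ:nodal} shows that $\sum_\sigma\epsilon_{\sigma,n}^2\lesssim\|e_n\|_n^2$. By \eqref{EQ:J2} and Hardy's inequality, the sum of the second term over $\ell$ is bounded by a multiple of
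\[
 \sum_\sigma\sum_{\ell=1}^L\Bigl(\frac1{L+2-\ell}\sum_{n=\ell}^L\epsilon_{\sigma,n}\Bigr)^2\le4\sum_\sigma\sum_{n=1}^L\epsilon_{\sigma,n}^2\lesssim\|\mu\|_a^2 .\qedhere
\]
\end{proof}

\subsection{Proof of the estimate in Theorem~\ref{TH:main}}
Let $\Pi$ be the $a$-orthogonal projection onto $P_0X_0$, that is, $\Pi=P_0B_0P_0^\tp A$. Given $\mu\in M$, we set $\mu^{L+1}:=\mu$ and
\[
 x_\ell:=R_\ell P_\ell^\tp A\mu^\ell,\qquad \mu^{\ell-1}:=\mu^\ell-P_\ell x_\ell\quad(\ell=L+1,\dots,1),\qquad Z\mu:=\mu^0-\Pi\mu^0 .
\]
Since $A_\ell=P_\ell^\tp AP_\ell$, the operator $Z$ propagates the error through the descending half of the cycle, and $1-BA=Z^*Z$ with the $a$-adjoint $Z^*$. In particular, $a(\mu-BA\mu,\mu)=\|Z\mu\|_a^2$. Moreover,
\begin{equation}\label{EQ:res}
 a(\mu^\ell,P_\ell y)=y^\tp R_\ell^{-1}x_\ell\qquad\forall y\in X_\ell .
\end{equation}
Hence, $\|\mu^\ell\|_a^2-\|\mu^{\ell-1}\|_a^2=2x_\ell^\tp R_\ell^{-1}x_\ell-x_\ell^\tp A_\ell x_\ell$, and the first inequality in \eqref{A3} gives
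\begin{equation}\label{EQ:decrease}
 \|\Pi\mu^0\|_a^2+\sum_{\ell=1}^{L+1}\|x_\ell\|_\ell^2\lesssim\|\mu\|_a^2-\|Z\mu\|_a^2 .
\end{equation}

Decompose $Z\mu=\sum_\ell P_\ell v_\ell$ according to \eqref{A1}. We have $a(Z\mu,P_0v_0)=0$ and $Z\mu=\mu^\ell-\sum_{n=1}^\ell P_nx_n-\Pi\mu^0$ for every $\ell$. Therefore,
\[
 \|Z\mu\|_a^2=\sum_{\ell=1}^{L+1}a(\mu^\ell,P_\ell v_\ell)-\sum_{1\le n\le\ell\le L+1}a(P_nx_n,P_\ell v_\ell)-a\Bigl(\Pi\mu^0,\sum_{\ell=1}^{L+1}P_\ell v_\ell\Bigr).
\]
We bound the first term by \eqref{EQ:res} and \eqref{A3}, the second by \eqref{A2}, and the third by the Cauchy--Schwarz inequality and \eqref{A2}. Using \eqref{EQ:decrease} and \eqref{A1}, we obtain
\[
 \|Z\mu\|_a^2\le C\bigl(\|\mu\|_a^2-\|Z\mu\|_a^2\bigr)^{1/2}\|Z\mu\|_a
\]
with $C\lesssim1$. This is the assertion with $q=C^2/(1+C^2)$.\qed

\section{Verification of the assumptions}\label{SEC:verify}

\subsection{Lagrange methods}
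Let $\ell\le n\le L+1$. If $\ell=L+1$, \eqref{D1} is the inverse inequality. Otherwise, $\nabla x$ is constant on each $S\in\mesh_\ell$. Integration by parts and the discrete trace and inverse inequalities give the classical bound \cite{Xu}
\begin{equation}\label{EQ:scs}
\begin{aligned}
 |(\nabla x,\nabla y)_{\Omega_i}|&=\Bigl|\sum_{S\subset\overline\Omega_i}(\nabla x\cdot\nn,y)_{\partial S}\Bigr|\\
 &\lesssim h_\ell^{-1/2}\|\nabla x\|_{\Omega_i}\,h_n^{-1/2}\|y\|_{\Omega_i}\lesssim(h_n/h_\ell)^{1/2}|x|_{\ell,i}|y|_{n,i}.
\end{aligned}
\end{equation}
For elasticity, we replace $\nabla x$ by the piecewise constant stress $\mathcal C_i\nabla_{\!s}x$.

For \eqref{D2}, let $u$ be the piecewise affine nodal interpolant of $\mu$. By scaling,
\[
 \|\nabla(u-\zeta_i)\|_{\Omega_i}+h^{-1}\|\mu-u\|_{\Omega_i}\lesssim\|\nabla(\mu-\zeta_i)\|_{\Omega_i}
\]
for every affine $\zeta_i$. For diffusion, we take $\zeta_i=0$. For elasticity, Korn's inequality on the uniformly Lipschitz domain $h_0^{-1}\Omega_i$ provides a rigid motion $\zeta_i$ with $\|\nabla(\mu-\zeta_i)\|_{\Omega_i}\lesssim\|\nabla_{\!s}\mu\|_{\Omega_i}$.

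\subsection{Local properties of HHO}
For hybrid methods, we need only two properties of the symmetric forms $a_T$:
\begin{align}
 a_T(\mu,\mu)&\simeq\min_{c\in\IR}h^{-1}\|\mu-c\|_{\partial T}^2,\label{H1}\tag{H1}\\
 a_T(\gamma w,\mu)&=(\nabla w\cdot\nn,\mu)_{\partial T}\qquad\text{for all affine }w.\label{H2}\tag{H2}
\end{align}
The uncondensed HHO form $\underline a_T$ acts on pairs $(v,\mu)$ of cell and facet polynomials. It is the $L^2$-product of the gradients of the reconstructions plus a stabilization, which we take to satisfy \cite[Assumption~2.4]{DD}. That is,
\[
 \underline a_T((v,\mu),(v,\mu))\simeq\|\nabla v\|_T^2+h^{-1}\|v-\mu\|_{\partial T}^2,
\]
and the stabilization vanishes if one argument is the interpolant of a polynomial of degree $p+1$. Since $a_T(\mu,\mu)$ is the minimum of the left-hand side over $v$, \eqref{H1} follows from \eqref{EQ:poincare}. If $w$ is affine with interpolant $\underline w$, its reconstruction is $w$. The definition of the reconstruction and $\Delta w=0$ then give
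\[
 \underline a_T(\underline w,(v,\mu))=(\nabla w\cdot\nn,\mu)_{\partial T}.
\]
Taking $\mu=0$ shows that the cell component of $\underline w$ is the local solution for the facet values $\gamma w$, and \eqref{H2} follows. The same argument applies to the HDG method of equal order $p\ge1$ with stabilization parameter $\kappa|_T/h$.

\subsection{Verification of \eqref{D1} for hybrid methods}
Let $\ell\le n$. The case $\ell=L+1$ follows from \eqref{H1}, so let $\ell\le L$. By \eqref{H1} and \eqref{EQ:poincare},
\begin{equation}\label{EQ:gamma}
 a_T(\gamma w,\gamma w)\lesssim\|\nabla w\|_T^2\qquad\forall w\in H^1(T).
\end{equation}
Call a cell $T\subset\Omega_i$ \emph{cut} if its closure is not contained in the interior of a simplex of $\mesh_\ell$. Let $\Sigma$ be the union of the cut cells and of their facet neighbors in $\Omega_i$. This set lies within distance $\lesssim h$ of the boundaries of the simplices of $\mesh_\ell$. As $\nabla x$ is constant on each simplex,
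\begin{equation}\label{EQ:layer}
 \|\nabla x\|_\Sigma\lesssim(h/h_\ell)^{1/2}\|\nabla x\|_{\Omega_i}\lesssim(h/h_\ell)^{1/2}|x|_{\ell,i}.
\end{equation}

Let $n=L+1$. We apply \eqref{H2} on the uncut cells. The contributions of a facet shared by two of them cancel, and all their other facets belong to cut cells. On the cut cells, we use \eqref{EQ:gamma} and \eqref{H1}. Altogether, $|a^i(\gamma x,y)|\lesssim\|\nabla x\|_\Sigma|y|_{L+1,i}$, and \eqref{EQ:layer} gives \eqref{D1}.

Let $n\le L$. On an uncut cell, $\nabla x\cdot\nn$ is constant on each facet, so \eqref{H2} gives $a_T(\gamma x,\gamma y)=(\nabla x,\nabla y)_T$. Using \eqref{EQ:gamma} on the cut cells, we obtain
\[
 |a^i(\gamma x,\gamma y)-(\nabla x,\nabla y)_{\Omega_i}|\lesssim\|\nabla x\|_\Sigma\|\nabla y\|_{\Omega_i}\lesssim(h/h_\ell)^{1/2}|x|_{\ell,i}|y|_{n,i}.
\]
Since $h\le h_n$, \eqref{D1} follows from \eqref{EQ:scs}.

\subsection{Verification of \eqref{D2} for hybrid methods}\label{SEC:D2}
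We prove \eqref{D2} with $\zeta_i=0$. Let $\mu_T$ be the mean of $\mu$ on $\partial T$. If $T$ and $T'$ share a facet, \eqref{H1} gives
\[
 h^{d-2}|\mu_T-\mu_{T'}|^2\lesssim a_T(\mu,\mu)+a_{T'}(\mu,\mu).
\]
For a vertex $z\in\overline\Omega_i$ of $\mesh_L$, let $O_z$ be the interior of the union of the simplices of $\mesh_L$ in $\overline\Omega_i$ that contain $z$. This set is connected because $\Omega_i$ is Lipschitz. It meets a bounded number of cells, all contained in $\Omega_i$. Any two of them are joined by a chain of such cells in which consecutive ones share a facet, since paths in $O_z$ can avoid the $(d-2)$-dimensional boundaries of the facets.

We define $u_i(z)$ to be $\mu_T$ for one of these cells. Then, for every cell $T$ that meets $O_z$,
\[
 h^{d-2}|u_i(z)-\mu_T|^2\lesssim\sum_{T'\cap O_z\ne\emptyset}a_{T'}(\mu,\mu).
\]
If a simplex $S\in\mesh_L$ overlaps a cell $T\subset\Omega_i$, this holds at all vertices of $S$. It therefore bounds $u_i-\mu_T$ and $h\nabla u_i$ pointwise on $S$. Summing over the cells and using \eqref{H1} for $\mu-\mu_T$ proves \eqref{D2}. This completes the proof of Theorem~\ref{TH:main}.

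\section{A checkerboard example}\label{SEC:example}

\subsection{Setup}
We divide $\Omega=(-3,3)^2$ into nine square subdomains of side $2$. Let $\kappa=K\ge1$ on $\Omega_0=(-1,1)^2$ and $\Omega_1=(1,3)^2$, and $\kappa=1$ elsewhere. These two squares touch at $z=(1,1)$. The mesh $\mesh_0$ cuts each square along both diagonals, and each refinement splits every triangle into four congruent children. We take $h_0=1$ and $L\ge1$, and discretize on $\mesh_L$ by a hybrid method satisfying \eqref{H1} and \eqref{H2}.

For $i=0,1$, let $\Omega_i'$ be the square of side $1$ concentric with $\Omega_i$. Its boundary consists of edges of $\mesh_1$. We define $g(\mu)$ as the mean of $\mu$ on $\partial\Omega_0'$ minus its mean on $\partial\Omega_1'$, and set $\|g\|_*:=\sup_\mu g(\mu)/\|\mu\|_a$.

\subsection{Proof of Theorem~\ref{TH:theta}}
\emph{Step 1: a function of low energy.} Let $r:=|\cdot-z|$, $\eta:=K^{-1/2}$, $d_0:=\operatorname{dist}(\cdot,\Omega_0)$, and $d_1:=\operatorname{dist}(\cdot,\Omega_1\cup\partial\Omega)$. Since $d_0+d_1\gtrsim r$, the function $\psi:=r^\eta d_1/(d_0+d_1)$ belongs to $H_0^1(\Omega)$. It equals $r^\eta$ on $\Omega_0$ and vanishes on $\Omega_1$. By \eqref{EQ:gamma},
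\[
 \|\gamma\psi\|_a^2\lesssim(K\eta^2+1)\int_0^6r^{2\eta-1}\,dr\lesssim K^{1/2}.
\]
As $g(\gamma\psi)\gtrsim1$, we obtain
\begin{equation}\label{EQ:glower}
 \|g\|_*^2\gtrsim K^{-1/2}.
\end{equation}

\emph{Step 2: the energy of coarse functions.} Let $w_0\in X_0$ and $w_\ell:=I_\ell w_{\ell-1}$. Suppose that $S\in\mesh_\ell$, $\ell<L$, has a vertex outside $\Gamma$. The child of $S$ at this vertex does not meet $\Gamma$, so later injections leave $w_\ell$ unchanged on it. By \eqref{H2}, this child contributes $\frac14\kappa|_S\|\nabla w_\ell\|_S^2$ to $\|P_0w_0\|_a^2$. This applies to all triangles of $\mesh_0$. It also applies to the eight triangles of each $\mesh_\ell$ at $z$, and the corresponding children do not overlap. Hence,
\begin{equation}\label{EQ:children}
 K\|\nabla w_0\|_{\Omega_0\cup\Omega_1}^2+\sum_{\ell=0}^{L-1}\ \sum_{S\in\mesh_\ell,\ z\in S}\kappa|_S\|\nabla w_\ell\|_S^2\lesssim\|P_0w_0\|_a^2 .
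\end{equation}

Let $m_i^\ell:=(w_\ell)_i(z)$, $y_\ell:=m_0^\ell-m_1^\ell$, and $\varepsilon:=(1+K^\theta)^{-1}\le\frac12$. The squares $\Omega_0$ and $\Omega_1$ have the same two neighbors at $z$, so \eqref{EQ:W} gives
\[
 y_\ell=(1-\varepsilon)^\ell y_0 .
\]
Fix $i\in\{0,1\}$, and let $\xi_\ell$ be $m_i^\ell$ minus the value of $w_\ell$ at the next vertex of $\mesh_\ell$ on the diagonal of $\Omega_i$. The latter value comes from linear interpolation, so $m_i^\ell-m_i^{\ell-1}=\xi_\ell-\frac12\xi_{\ell-1}$. Thus, \eqref{EQ:children} controls the sum of the $K|y_\ell-y_{\ell-1}|^2$. For $\ell\ge1$, the function $w_\ell$ is single-valued at the four vertices on $\Gamma$ next to $z$. Therefore, $y_\ell$ is a sum of four differences of $w_\ell$ along edges of triangles at $z$, and \eqref{EQ:children} also controls the sum of the $y_\ell^2$. Since $L-1\ge1/\varepsilon$,
\[
 \|P_0w_0\|_a^2\gtrsim\sum_{\ell=1}^{L-1}\bigl(K|y_\ell-y_{\ell-1}|^2+y_\ell^2\bigr)\gtrsim(K\varepsilon+\varepsilon^{-1})\,y_0^2\gtrsim K^{\max\{\theta,1-\theta\}}y_0^2 .
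\]
Moreover, $|g(P_0w_0)-y_0|\lesssim\|\nabla w_0\|_{\Omega_0\cup\Omega_1}$. With $\alpha:=\min\{|\theta-\frac12|,\frac12\}$, we conclude that
\begin{equation}\label{EQ:gcoarse}
 g(P_0w_0)^2\lesssim K^{-1/2-\alpha}\|P_0w_0\|_a^2 .
\end{equation}

\emph{Step 3: conclusion.} For $\ell\ge1$ and $x\in X_\ell$, we have $P_\ell x=\gamma x$ on $\partial\Omega_0'\cup\partial\Omega_1'$. The discrete trace inequality, or the definition of the norm if $\ell=L+1$, gives $g(P_\ell x)^2\lesssim K^{-1}h_\ell\|x\|_\ell^2$. Choose $\mu$ with $\|\mu\|_a=1$ and $g(\mu)=\|g\|_*$, and let $t:=\|Z\mu\|_a$. Inequality \eqref{EQ:decrease} holds for any injection operators, and it implies $t\le1$. Since $\mu-Z\mu=\Pi\mu^0+\sum_{\ell\ge1}P_\ell x_\ell$, \eqref{EQ:gcoarse} and \eqref{EQ:decrease} give
\[
 \|g\|_*^2(1-t)^2\le g(\mu-Z\mu)^2\lesssim K^{-1/2-\alpha}(1-t^2).
\]
With \eqref{EQ:glower}, this yields $1-t\lesssim K^{-\alpha}$. The assertion follows from $\|1-BA\|_a\ge t^2$.\qed

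\subsection{Proof of Theorem~\ref{TH:hom}}
Let $M_\ell$ be the hybrid space on $\mesh_\ell$, so that $M_L=M$ and $\widehat A_L=A$. Let $Y_\ell$ be the affine set of all $\mu\in M_\ell$ that equal $1$ on the facets in $\overline\Omega_0$ and $0$ on those in $\overline\Omega_1$. The energy of such a function does not depend on $K$. Below, $O(\cdot)$ refers to $K\to\infty$ with $L$ and the $n_\ell$ fixed. We use only the following property of the injections $\widehat I_\ell\colon M_{\ell-1}\to M_\ell$:
\begin{equation}\label{EQ:inj}
 \widehat I_\ell=\widehat I_\ell^\infty+O(K^{-1/2}),\qquad\widehat I_\ell^\infty\text{ independent of }K,\qquad\widehat I_\ell^\infty Y_{\ell-1}\subset Y_\ell .
\end{equation}
The operators of \cite{DDKMR} copy facet values, or take traces or averaged traces of cell-wise reconstructions. The reconstructions are independent of $K$ and reproduce constants. On an interface between the two materials, the side with $\kappa=1$ has weight at most $K^{-1/2}$. Thus, \eqref{EQ:inj} holds.

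\emph{Step 1: the exact inverse.} We claim that $\limsup_{K\to\infty}\|g\|_*^2\lesssim1/L$. Let $\mu_K$ minimize $\|\mu\|_a^2$ subject to $g(\mu)=1$. The minimum $\|g\|_*^{-2}$ is nondecreasing in $K$, and it is bounded because $g=1$ on $Y_L$. A subsequence of $\mu_K$ therefore converges to some $\mu$ with $g(\mu)=1$ that is constant on $\overline\Omega_0$ and on $\overline\Omega_1$. As $\Omega_1$ has facets on $\partial\Omega$, we have $\mu\in Y_L$.

On $\Omega_2:=(1,3)\times(-1,1)$, take the function $u_2$ of Section~\ref{SEC:D2}. For $h<r<1$, the quarter circle in $\Omega_2$ with center $z$ and radius $r$ joins a point $z_r^0$ where $\mu=1$ to a point $z_r^1$ where $\mu=0$. Hence,
\[
 1\lesssim|u_2(z_r^0)-1|^2+|u_2(z_r^1)|^2+r\int_{\text{arc}}|\nabla u_2|^2 .
\]
Integrating against $dr/r$ and using \eqref{D2} with $\zeta_2=0$, we get
\[
 L\log2\lesssim h^{-1}\|u_2-\mu\|_{\partial\Omega_2}^2+\|\nabla u_2\|_{\Omega_2}^2\lesssim\sum_{T\subset\Omega_2}a_T(\mu,\mu)\le\lim_{K\to\infty}\|g\|_*^{-2}.
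\]

\emph{Step 2: the V-cycle.} Let $S_\ell$ be the error operator of the pre-smoothing on level $\ell$, and $S_\ell^*$ its energy adjoint. The recursion reads
\[
 \widehat B_\ell=(1-S_\ell^*S_\ell)\widehat A_\ell^{-1}+(S_\ell^*\widehat I_\ell)\widehat B_{\ell-1}(S_\ell^*\widehat I_\ell)^\tp,\qquad\widehat B_0=\widehat A_0^{-1},
\]
and the first summand is positive semidefinite. Fix $\chi_0\in Y_0$ and set $\chi_\ell:=S_\ell^*\widehat I_\ell\chi_{\ell-1}$. Regarding $g$ as a vector, we obtain from the Cauchy--Schwarz inequality
\begin{equation}\label{EQ:Blower}
 g^\tp\widehat B_Lg\ge\frac{g(\chi_L)^2}{\chi_0^\tp\widehat A_0\chi_0}\gtrsim g(\chi_L)^2 .
\end{equation}

Consider the property of being $O(1)$ and at distance $O(K^{-1/2})$ from $Y_\ell$. By \eqref{EQ:inj}, the injections preserve it. A function with this property has energy $O(1)$. A Gauss--Seidel sweep changes it by a vector $x$ with $x^\tp\operatorname{diag}(\widehat A_\ell)x=O(1)$, since this quantity is the decrease in energy. By \eqref{H1}, $x=O(1)$ everywhere, and $x=O(K^{-1/2})$ on the facets in $\overline\Omega_0\cup\overline\Omega_1$. The smoothers thus preserve the property as well, and $g(\chi_L)\to1$. Finally,
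\[
 \lambda_{\max}(\widehat B_L\widehat A_L)\ge\frac{g^\tp\widehat B_Lg}{g^\tp\widehat A_L^{-1}g}=\frac{g^\tp\widehat B_Lg}{\|g\|_*^2},
\]
and the bound follows from \eqref{EQ:Blower} and Step~1. The iteration diverges as soon as this eigenvalue exceeds $2$.\qed

\subsection{Conclusions}
A V-cycle with one pointwise smoothing step, explicit local injection operators, and sparse Galerkin matrices converges uniformly for all coefficient jumps resolved by the coarsest mesh, for hybrid and conforming methods alike. Among the power weights in the injection, only the square root has this property, and the homogeneous V-cycle with the usual injections does not have it. We have not addressed the dependence on the polynomial degree or locally refined meshes, and we have not measured the contraction number numerically.

\end{document}
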